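\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uL}{\mathrm{L}}
\newcommand{\uU}{\mathrm{U}}
\newcommand{\uX}{\mathrm{X}}
\newcommand{\uY}{\mathrm{Y}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{A short construction of canonical minimal distal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

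\begin{document}

\begin{abstract}
Lindenstrauss proved that separable ergodic distal measure-preserving systems have
minimal distal models. Edeko and Kreidler removed the separability assumption and
made the model canonical. We give a short, self-contained proof of the stronger
result. The model is defined in one step, as the largest distal factor of the Stone
model. The main ingredient, that measurable unitary cocycles are cohomologous to
continuous ones, is proved by an elementary recursion.
\end{abstract}

\maketitle

A homeomorphism of a compact space is distal if distinct points cannot be brought
arbitrarily close together by iterating it. Furstenberg described the minimal distal
systems as towers of isometric extensions (see \cite{Fur63}). The corresponding towers
in ergodic theory define the distal measure-preserving systems (see \cite{Zim76} and
\cite{Fur77}). Lindenstrauss showed in \cite{Lin99} that, on standard probability
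spaces, every ergodic system of the second kind is isomorphic to one of the first
kind. Edeko and Kreidler strengthened this as follows (see \cite[Section 4]{EK23}).

\begin{theorem*}
An ergodic distal measure-preserving system on an arbitrary probability space has a
canonical minimal distal model, which depends functorially on the system. A separable
one also has a metrizable minimal distal model.
\end{theorem*}

Both earlier proofs build a topological tower alongside the measurable one.
Lindenstrauss uses the Mackey--Zimmer representation, together with his theorem that
measurable cocycles into connected compact groups are cohomologous to continuous ones.
Edeko and Kreidler use a description of pseudoisometric extensions by projective
modules and Banach bundles, an openness theorem for distal extensions, and orthonormal
bases of Hilbert modules. After a reduction to metrizable spaces, they then quote a
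refined form of Derrien's cocycle theorem \cite{Der00}.

The proof below uses none of these results as an input. It has two simplifications.
First, no topological tower is built. We take the algebra of all continuous functions
on the Stone model which do not separate proximal points. The associated system is
distal and functorial for soft reasons, so the only issue is whether this algebra is
dense in $\uL^1$. Second, the cocycle theorem needed for density is proved directly, on
any compact space and with no distinction between periodic and aperiodic systems. The
transfer function comes from a recursion which pulls a unitary matrix towards the
identity at a fixed speed and therefore forgets its initial value.

Several ideas are borrowed. The largest distal factor goes back to Ellis and Gottschalk
\cite{EG60}, and Ellis studied measurable extensions through Stone models in
\cite{Ell87}. Making cocycles continuous in order to obtain distal models is the idea
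of \cite{Lin99}, and doing so for the unitary cocycles of finitely generated modules is
taken from \cite{EK23}. Successive approximation by small corrections is the customary
route to such cocycle theorems, whose real-valued forms are due to Ko\v{c}ergin
\cite{Koc76} and Rudolph \cite{Rud86}. Our recursion is a matrix analogue of the
waiting time recursion of a queue. We solve it by the backward scheme of Loynes
\cite{Loy62}, using a renovating event in the sense of Borovkov (see \cite{BF92}).

\medskip
\textbf{Organization of the article.} Section 1 collects what we need about distal
factors. Section 2 passes from invariant modules to unitary cocycles, and Section 3
makes these cocycles continuous. The main result is Theorem \ref{main} in Section 4.
As a supplement, Proposition \ref{relative} recovers the models for single extensions
obtained in \cite[Section 3]{EK23}.

\medskip
\textbf{Preliminaries and notation.} Compact spaces are Hausdorff, and measures on them
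are regular Borel probability measures. Vectors in $\C^n$ are columns with the
Euclidean norm $|\cdot|$, matrices carry the operator norm $\|\cdot\|$, and $\uU(n)$ is
the unitary group with identity $I$.

A \emph{topological dynamical system} $(K;\varphi)$ is a homeomorphism $\varphi$ of a
nonempty compact space $K$. An \emph{extension} $q\colon(K;\varphi)\to(L;\psi)$ is a
continuous surjection with $q\circ\varphi=\psi\circ q$, and $(L;\psi)$ is then a
\emph{factor}. We regard functions on $L$ as functions on $K$ by composing with $q$.
The system is \emph{minimal} if $\emptyset$ and $K$ are its only closed invariant sets.

As in \cite{EK23}, a \emph{measure-preserving system} $(\uX;T)$ is given by a
probability space $\uX$ and an invertible linear isometry $T$ of $\uL^1(\uX)$ with
$T1=1$ and $|Tf|=T|f|$. It is \emph{ergodic} if $T$ fixes only the constants, and
\emph{separable} if $\uL^1(\uX)$ is separable. An \emph{extension}
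$J\colon(\uY;S)\to(\uX;T)$ is a linear isometry $\uL^1(\uY)\to\uL^1(\uX)$ with $J1=1$,
$|Jf|=J|f|$ and $JS=TJ$. It restricts to a $*$-homomorphism of the $\uL^\infty$-spaces,
and we use it to view $\uL^1(\uY)$ as a subspace of $\uL^1(\uX)$. Bijective extensions
are \emph{isomorphisms}. A set $M$ of functions is \emph{invariant} if $TM=M$. A
\emph{model} of $(\uX;T)$ is a topological dynamical system $(K;\varphi)$ with a fully
supported invariant measure $\mu$ and an isomorphism $(K,\mu;T_\varphi)\to(\uX;T)$,
where $T_\varphi f=f\circ\varphi$.

Apart from basic measure theory and linear algebra, we rely on three textbook facts.

\begin{itemize}
\item \emph{Gelfand theory} (see \cite[Chapters 4 and 12]{EFHN15}). Every $(\uX;T)$ has
a \emph{Stone model} $(\Omega;\tau)$, with measure $m$, in which $\uC(\Omega)$
corresponds to all of $\uL^\infty(\uX)$. We identify $\uX$ with $(\Omega,m)$ and write
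$Tf=f\circ\tau$ for all measurable maps $f$ on $\Omega$. Thus every bounded measurable
function agrees almost everywhere with a unique continuous one. Each invariant unital
$\uC^*$-subalgebra $\cA\subset\uC(\Omega)$ equals $\uC(K_\cA)$ for a factor
$(K_\cA;\varphi_\cA)$, which is metrizable if $\cA$ is separable. The image $\mu_\cA$
of $m$ is fully supported, and it is ergodic if $m$ is. The $\uL^1$-closure of $\cA$ is
$\uL^1(K_\cA,\mu_\cA)$, so this factor is a model if $\cA$ is dense in $\uL^1(\uX)$.
Every model arises in this way.

\item \emph{The Ellis--Numakura lemma} (see \cite[Chapter 16]{EFHN15}). A nonempty
compact semigroup in which all maps $p\mapsto pp'$ are continuous contains an
idempotent.

\item \emph{Lusin's theorem}. Given a measure on a compact space and $\varepsilon>0$,
a Borel map into a closed ball of a finite-dimensional normed space agrees, outside a
set of measure less than $\varepsilon$, with a continuous map into the same ball.
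(Apply \cite[Theorem 2.24]{Rud87} to the coordinates and retract radially.)
\end{itemize}

\section{Distal factors in topological dynamics}

We begin with the algebra that will define the canonical model.

\begin{definition}
Let $(\Omega;\tau)$ be a topological dynamical system. A pair
$(x,y)\in\Omega\times\Omega$ is \emph{proximal} if the closure of
$\{(\tau^kx,\tau^ky)\mid k\in\Z\}$ meets the diagonal. The system is \emph{distal} if
all proximal pairs lie on the diagonal. We set
\[
\cD(\Omega)\coloneqq\{f\in\uC(\Omega)\mid f(x)=f(y)
\text{ for every proximal pair }(x,y)\}.
\]
\end{definition}

This is an invariant unital $\uC^*$-subalgebra of $\uC(\Omega)$. Note also that
extensions map proximal pairs to proximal pairs. The next result is known (see
\cite{EG60} for the equivalence, and \cite{Lin99}, \cite{EK23} for minimality). We
include its proof.

\begin{proposition}\label{factors}
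For an extension $q\colon(\Omega;\tau)\to(K;\varphi)$, the system $(K;\varphi)$ is
distal if and only if $\uC(K)\subset\cD(\Omega)$. In that case, it is minimal as soon
as it carries a fully supported ergodic measure.
\end{proposition}

\begin{proof}
The inclusion says that $q$ identifies the two points of every proximal pair, which
is clear if $K$ is distal. Conversely, assume the inclusion and let $(q(x),q(y))$ be
proximal. Let $E$ be the closure of $\{\tau^k\mid k\in\Z\}$ in $\Omega^\Omega$. This is
a compact semigroup in which the maps $p\mapsto p\circ p'$ are continuous. The set
\[
E_0\coloneqq\{p\in E\mid q(px)=q(py)\}
\]
is closed, and it is nonempty by compactness. If $p\in E_0$, then
$\tau^k\circ p\in E_0$ for all $k$, and so $E\circ p\subset E_0$. Hence $E_0$ is a
semigroup and contains an idempotent $u$. Since $u(z)=u(uz)$, every pair $(z,uz)$ is
proximal. Therefore $q(x)=q(ux)=q(uy)=q(y)$.

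For minimality, let $f\in\uC(K)$ vanish on a nonempty closed invariant set. By
Urysohn's lemma it suffices to show that $f=0$. The map
$r(x)\coloneqq(f(\varphi^kx))_{k\in\Z}$ sends $K$ onto a subsystem of the shift on
$\C^\Z$ which contains the fixed point $0$. This subsystem is distal by the first part,
applied to $r\circ q$. The point $0$ has a countable neighborhood base, and the
preimage of each neighborhood has positive measure. By ergodicity, the orbit of $r(x)$
meets all these neighborhoods for almost every $x$. For such $x$ the pair $(r(x),0)$ is
proximal, so $r(x)=0$. Thus $f$ vanishes almost everywhere, and hence everywhere.
\end{proof}

The following observation replaces the theory of isometric extensions.

\begin{lemma}\label{closure}
Let $d\colon\Omega\to\C^n$ be continuous with $d\circ\tau=Hd$, where
$H\colon\Omega\to\uU(n)$ has entries in $\cD(\Omega)$. Then $d$ has entries in
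$\cD(\Omega)$.
\end{lemma}

\begin{proof}
If $(x,y)$ is proximal, then $H(\tau^kx)=H(\tau^ky)$ for all $k\in\Z$. Hence
$|d(\tau^kx)-d(\tau^ky)|$ does not depend on $k$. Its infimum is zero by proximality,
so $d(x)=d(y)$.
\end{proof}

\section{Unitary cocycles in ergodic theory}

On the measurable side, equations like the one in Lemma \ref{closure} come from the
following extensions.

\begin{definition}
An extension $(\uY;S)\to(\uX;T)$ has \emph{relative discrete spectrum} if the invariant
finitely generated $\uL^\infty(\uY)$-submodules of $\uL^\infty(\uX)$ have dense union
in $\uL^1(\uX)$.
\end{definition}

The generators of such a submodule form a vector $f$ with $Tf=Cf$ for a matrix $C$ over
$\uL^\infty(\uY)$. The standard normalization by the Gram matrix (cf.\ \cite{Fur77} and
\cite{Zim76}) turns $C$ into a unitary matrix.

\begin{lemma}\label{unitary}
Let $(\uX;T)$ be ergodic and let $(L;\psi)$ be a factor of its Stone model. Suppose that
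$f\in\uL^\infty(\uX)^n$ satisfies $Tf=Cf$ for a bounded Borel map
$C\colon L\to\C^{n\times n}$. Then there are $e\in\uL^\infty(\uX)^n$, a bounded Borel
map $R\colon L\to\C^{n\times n}$ and a Borel map $F\colon L\to\uU(n)$ with
\[
f=Re\quad\text{and}\quad Te=Fe\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
The conditional expectation $\E$ onto $L$ commutes with $T$. Put
$R\coloneqq\E(ff^*)^{1/2}$. Pointwise, let $R^+$ be the inverse of $R$ on its range and
zero on its kernel. Then $R^+$ is Borel, and $Q\coloneqq RR^+$ is the orthogonal
projection onto the range of $R$. Since
\[
\E\big((I-Q)ff^*(I-Q)\big)=(I-Q)R^2(I-Q)=0,
\]
we have $f=Qf=Re$ for $e\coloneqq R^+f$. Moreover, $Te=Ve$ for $V\coloneqq(TR^+)CR$.
From $CR^2C^*=\E(Tf\,(Tf)^*)=(TR)^2$ we get $VV^*=TQ$, so $V$ is almost everywhere a
partial isometry.

In particular, $|Te|\le|e|$. The two sides have the same distribution, so they are
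equal, and $|e|$ is constant by ergodicity. Thus $e$ is bounded, and $|Ve|=|e|$ shows
that $e\perp\ker V$. It remains to extend $V$ from $(\ker V)^\perp$ to a unitary $F$ in
a Borel way. To do so, apply the Gram--Schmidt process to the columns of $I-V^*V$ and
to those of $I-VV^*$, discarding zero vectors, and let $F$ map the first basis to the
second.
\end{proof}

\section{Continuous cocycles for structured extensions}

Let $(L;\psi)$ be a topological dynamical system with an ergodic invariant measure
$\nu$. For Borel maps $F,G\colon L\to\uU(n)$ we write
\[
F^G\coloneqq(G\circ\psi)\,F\,G^{-1},
\]
so that $(F^G)^{G'}=F^{G'G}$. For metrizable $L$, the following result is due to
Lindenstrauss \cite[Theorem 3.1]{Lin99} and Derrien \cite{Der00}.

\begin{theorem}\label{cocycle}
For every Borel map $F\colon L\to\uU(n)$ there are a Borel map $G\colon L\to\uU(n)$ and
a continuous map $H\colon L\to\uU(n)$ with $F^G=H$ almost everywhere.
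\end{theorem}

Lusin's theorem leaves an error which is rare but need not be small. The key lemma
exchanges it for a uniformly small error.

\begin{lemma}\label{spread}
Let $N\ge1$ be an integer and let $F,H\colon L\to\uU(n)$ be Borel maps with
$\nu[F\ne H]<1/N$. Then there are a Borel map $G\colon L\to\uU(n)$ and a Borel map $A$
from $L$ to the Hermitian matrices such that
\begin{enumerate}[(i)]
\item $F^G=\exp(\ui A)H$ almost everywhere, with $\|A\|\le\pi/N$, and
\item $\nu[G\ne I]\le N\,\nu[F\ne H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\uU(n)$, let $s(U)$ be obtained by moving each eigenvalue of $U$ along the
circle towards $1$ through the angle $\pi/N$, stopping if it reaches $1$. Precisely,
$s(U)\coloneqq\exp(\ui a(U))U$, where $a(U)$ is defined by functional calculus from
\[
a(\exp(\ui\theta))\coloneqq-\operatorname{sgn}(\theta)\min\{|\theta|,\pi/N\}
\quad\text{for }\theta\in(-\pi,\pi].
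\]
The map $s$ is Borel and commutes with unitary conjugation, and its $N$th iterate is
constantly $I$. Define an operator $\Theta$ on the Borel maps $G\colon L\to\uU(n)$ by
\begin{equation}\label{recursion}
(\Theta G)(\psi l)\coloneqq s\big(H(l)G(l)F(l)^{-1}\big).
\end{equation}
If $\Theta G=G$ almost everywhere, then (i) holds with $A\coloneqq a(HGF^{-1})$.

To find such a fixed point, consider
\[
W\coloneqq\{l\in L\mid F(\psi^{-j}l)=H(\psi^{-j}l)\text{ for }j=1,\dots,N\}.
\]
Then $\nu(L\setminus W)\le N\nu[F\ne H]<1$. Wherever $F(l)=H(l)$, formula
\eqref{recursion} just conjugates $G(l)$ and applies $s$. Hence
\[
\Theta^NG=I\quad\text{on }W,\text{ for every }G.
\]
Also, $(\Theta^jG)(\psi^jl)$ depends on $G$ only through $G(l)$. Writing
$\Theta^kI=\Theta^j(\Theta^{k-j}I)$, we conclude that
\[
\Theta^kI=\Theta^jI\quad\text{on }\psi^j(W),\text{ whenever }j\ge0\text{ and }k\ge j+N.
\]
By ergodicity, the sets $\psi^j(W)$ for $j\ge0$ cover almost all of $L$. So the sequence
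$(\Theta^kI)_k$ is eventually constant at almost every point. Let $G$ be its eventual
value where this exists, and $I$ elsewhere. Applying \eqref{recursion} to $\Theta^kI$
for large $k$ gives $\Theta G=G$ almost everywhere. Finally, $G=I$ on $W$, which
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cocycle}]
We construct Borel maps $F_k$ and continuous maps $H_k$ from $L$ to $\uU(n)$, and
Hermitian Borel maps $A_k$, such that
\begin{equation}\label{step}
F_k=\exp(\ui A_k)H_k\ \text{ almost everywhere}\quad\text{and}\quad
\|A_k\|\le2^{-k}\pi.
\end{equation}
Start with $F_0\coloneqq F$, $H_0\coloneqq I$ and the principal argument $A_0$ of $F$.
Given \eqref{step}, Lusin's theorem provides a continuous Hermitian $B_k$ with
$\|B_k\|\le2^{-k}\pi$ and $\nu[A_k\ne B_k]<4^{-k-1}$. Put
$H_{k+1}\coloneqq\exp(\ui B_k)H_k$, so that $\nu[F_k\ne H_{k+1}]<4^{-k-1}$. Lemma
\ref{spread} with $N=2^{k+1}$ yields $G_k$ and $A_{k+1}$ such that
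$\nu[G_k\ne I]\le2^{-k-1}$ and $F_{k+1}\coloneqq F_k^{G_k}$ satisfies \eqref{step} for
$k+1$.

Since $\|H_{k+1}-H_k\|\le2^{-k}\pi$, the maps $H_k$ converge uniformly to a continuous
map $H\colon L\to\uU(n)$, and $F_k\to H$ almost everywhere by \eqref{step}. By the
Borel--Cantelli lemma, the products $G_k\cdots G_0$ are eventually constant at almost
every point. Call their limit $G$. Letting $k\to\infty$ in $F_{k+1}=F^{G_k\cdots G_0}$
gives $H=F^G$ almost everywhere.
\end{proof}

\begin{corollary}\label{generators}
Under the assumptions of Lemma \ref{unitary}, there are continuous maps
$d\colon\Omega\to\C^n$ and $H\colon L\to\uU(n)$ such that $d\circ\tau=Hd$ everywhere and
$f=R'd$ almost everywhere for a bounded Borel map $R'\colon L\to\C^{n\times n}$.
\end{corollary}

\begin{proof}
Take $e$, $R$, $F$ from Lemma \ref{unitary}, and then $G$, $H$ from Theorem
\ref{cocycle}, with $\nu$ the image of $m$. Let $d$ be the continuous representative of
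$Ge$ on $\Omega$. Then $f=RG^{-1}d$ and $Td=(TG)Fe=Hd$ almost everywhere. The maps $Td$
and $Hd$ are continuous and $m$ is fully supported, so they agree everywhere.
\end{proof}

\section{Canonical models for distal systems}

We use the same notion of distality as \cite[Section 4]{EK23}, with inductive limits
written as dense unions (see \cite[Section 13.5]{EFHN15}).

\begin{definition}\label{distal}
A measure-preserving system $(\uX;T)$ is \emph{distal} if there are an ordinal $\eta_0$
and extensions $(\uX_\eta;T_\eta)\to(\uX;T)$ for $\eta\le\eta_0$, with
$\uL^1(\uX_\eta)$ increasing in $\eta$, such that
\begin{enumerate}[(i)]
\item $\uL^1(\uX_0)$ consists of the constants and $\uL^1(\uX_{\eta_0})=\uL^1(\uX)$,
\item $(\uX_\eta;T_\eta)\to(\uX_{\eta+1};T_{\eta+1})$ has relative discrete spectrum
for all $\eta<\eta_0$,
\item $\bigcup_{\gamma<\eta}\uL^1(\uX_\gamma)$ is dense in $\uL^1(\uX_\eta)$ for all
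limit ordinals $\eta\le\eta_0$.
\end{enumerate}
\end{definition}

For a system $(\uX;T)$ with Stone model $(\Omega;\tau)$, let $\Mod(\uX;T)$ be the factor
of $(\Omega;\tau)$ given by the algebra $\cD(\Omega)$, equipped with the image of $m$.
This definition involves no choices.

\begin{theorem}\label{main}
For ergodic distal measure-preserving systems $(\uX;T)$ the following hold.
\begin{enumerate}[(i)]
\item $\Mod(\uX;T)$ is a minimal distal model of $(\uX;T)$, and its measure is fully
supported and ergodic. Every distal model of $(\uX;T)$ is a factor of it.
\item Every extension $J\colon(\uY;S)\to(\uX;T)$ of ergodic distal systems is induced by
an extension $\Mod(J)\colon\Mod(\uX;T)\to\Mod(\uY;S)$, and $\Mod$ is a contravariant
functor.
\item If $\uX$ is separable, then $(\uX;T)$ has a metrizable minimal distal model.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\cD\coloneqq\cD(\Omega)$, and let $(K;\varphi)$ and $\mu$ be the
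corresponding factor and measure. The measure is fully supported and ergodic. By
Proposition \ref{factors}, the system $(K;\varphi)$ is minimal and distal, and the
algebra of any distal model is contained in $\cD$. It remains to prove that
$\uL^1(K,\mu)=\uL^1(\uX)$.

Take a tower as in Definition \ref{distal}. We show by induction that
$\uL^1(\uX_\eta)\subset\uL^1(K,\mu)$. This is clear for $\eta=0$, and it passes to limit
ordinals because $\uL^1(K,\mu)$ is closed. Assume it for some $\eta<\eta_0$, and let
$M\subset\uL^\infty(\uX_{\eta+1})$ be an invariant $\uL^\infty(\uX_\eta)$-submodule
generated by the entries of a vector $f$. Then $Tf=Cf$ for a matrix $C$ over
$\uL^\infty(\uX_\eta)\subset\uL^\infty(K,\mu)$. Corollary \ref{generators} with $L=K$
gives
\[
f=R'd\quad\text{and}\quad d\circ\tau=Hd,
\]
where $R'$ has entries in $\uL^\infty(K,\mu)$ and the unitary matrix $H$ has entries in
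$\uC(K)=\cD$. By Lemma \ref{closure}, the entries of $d$ also lie in $\cD$. Hence
$M\subset\uL^\infty(K,\mu)$. These modules have dense union in $\uL^1(\uX_{\eta+1})$,
which completes the induction.

(ii) The restriction of $J$ to $\uL^\infty(\uY)$ is given by an extension
$\Omega_\uX\to\Omega_\uY$ of the Stone models. This extension preserves proximality, so
$J$ embeds $\cD(\Omega_\uY)$ into $\cD(\Omega_\uX)$. Let $\Mod(J)$ be the Gelfand dual
of this embedding. It respects the measures because $J$ preserves integrals, and it
induces $J$ because $\cD(\Omega_\uY)$ is dense in $\uL^1(\uY)$. Restriction and Gelfand
duality are both functorial.

(iii) By (i) and separability, some countable subset of $\cD$ is dense in $\uL^1(\uX)$.
It generates a separable invariant unital $\uC^*$-subalgebra of $\cD$. The
corresponding model is metrizable, and it is minimal and distal by Proposition
\ref{factors}.
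\end{proof}

\begin{remark}
As the largest distal model, $\Mod(\uX;T)$ can differ from the canonical model of
\cite{EK23}. For an irrational rotation with its tower of height one, the latter is the
rotation itself. For suitable angles, however, Furstenberg's minimal skew product on
the two-torus which is not uniquely ergodic (see \cite{Fur61}) is another distal model
of the rotation, and so it is a factor of $\Mod(\uX;T)$.
\end{remark}

The proof of the main result is complete. To conclude, we show that Corollary
\ref{generators} also gives the relative theorem of \cite[Section 3]{EK23}. An extension
$q\colon(K;\varphi)\to(L;\psi)$ is \emph{pseudoisometric} if some family of continuous
$(\varphi\times\varphi)$-invariant functions on $\{(x,y)\mid q(x)=q(y)\}$ restricts, on
each fiber $K_l\coloneqq q^{-1}(l)$, to pseudometrics generating its topology. It is
\emph{isometric} if one function suffices.

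\begin{proposition}\label{relative}
Let $(L;\psi)$ be minimal with an ergodic measure $\nu$, and let
$J\colon(L,\nu;T_\psi)\to(\uX;T)$ have relative discrete spectrum, where $(\uX;T)$ is
ergodic. Then $(\uX;T)$ has a canonical model $(K;\varphi)$ in which $J$ is induced by an
open pseudoisometric extension $q\colon(K;\varphi)\to(L;\psi)$. For separable $\uX$ and
metrizable $L$, there is also such a model, no longer canonical, with $K$ metrizable
and $q$ isometric.
\end{proposition}

\begin{proof}
By minimality $\nu$ is fully supported, so $J$ makes $L$ a factor of $\Omega$. Let $\cE$
be the family of all continuous $d\colon\Omega\to\C^n$, for any $n$, with
$d\circ\tau=Hd$ for some continuous $H\colon L\to\uU(n)$. It is closed under
concatenation of vectors. The $\uC^*$-algebra generated by $\uC(L)$ and the entries of
all $d\in\cE$ is invariant, and it is dense in $\uL^1(\uX)$ by Corollary
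\ref{generators}. It defines $K$ and $q$, and the functions $|d(x)-d(y)|$ show that $q$
is pseudoisometric. In the separable case, replace $\cE$ by a countable subfamily
$\{d_1,d_2,\dots\}$ which is closed under concatenation and still gives a dense algebra.
Then $K$ is metrizable, and the single function
$\sum_j2^{-j}\min\{1,|d_j(x)-d_j(y)|\}$ suffices.

For openness, fix $d\in\cE$. The maps $d\circ\varphi^k$ and $d$ differ on each fiber by
a constant unitary matrix. By minimality of $L$ and compactness of $K$ and $\uU(n)$, any
$l,l'\in L$ therefore admit a unitary $V$ with $Vd(K_l)\subset d(K_{l'})$. Now let
$x\in K_l$ and $l_\alpha\to l$, and choose unitaries $V_\alpha$ with
$V_\alpha d(K_l)\subset d(K_{l_\alpha})$. Along a subnet, $V_\alpha\to V$ and
$Vd(K_l)\subset d(K_l)$. Equality holds because an isometry of a compact metric space
into itself is onto. We can thus pick $x_\alpha\in K_{l_\alpha}$ with
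$d(x_\alpha)=V_\alpha V^{-1}d(x)\to d(x)$. It follows that $q$ maps each set
\[
\{y\in K\mid q(y)\in O,\ |d(y)-d(x)|<\varepsilon\},
\]
where $O$ is a neighborhood of $l$ and $\varepsilon>0$, onto a neighborhood of $l$. As
$d$, $O$ and $\varepsilon$ vary, these sets form a neighborhood base at $x$. Hence $q$
is open.
\end{proof}

\end{document}
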